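\documentclass{amsart}
\usepackage{amssymb}

\title{Rationality of Hilbert--Kunz Multiplicities in Characteristic Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\mm}{{\mathfrak m}}
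\newcommand{\nn}{{\mathfrak n}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\f}{{\mathbf f}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\begin{abstract}
Conca extended the Hilbert--Kunz multiplicity to arbitrary characteristic
by using the $n$-th powers of chosen generators of an ideal. We settle
the rationality problem for this invariant in characteristic zero. It is
rational for every two-dimensional Noetherian local ring containing $\Q$,
and it can be read off from the numerical data of a resolution of
singularities. In dimension three it can be irrational, even for powers
of linear forms.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

The Hilbert--Kunz multiplicity measures the growth of the colengths of
the Frobenius powers of an ideal in characteristic $p$. Since Monsky
\cite{Mon} proved that it exists, a central problem has been to decide
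when it is rational. Conca \cite{Con} observed that, once generators of
the ideal are chosen, the definition makes sense in any characteristic.
We show that in equal characteristic zero the resulting number is always
rational in dimension at most two, and that this fails in every higher
dimension.

Let $(R,\mm)$ be a Noetherian local ring of dimension $d$, and let
$\f=(f_1,\ldots,f_s)$ generate an $\mm$-primary ideal. {\em Conca's
multiplicity} is the limit
\begin{equation}\label{e:conca}
e(\f) \;=\; \lim_{n\to\infty}
\frac{\len R/(f_1^n,\ldots,f_s^n)}{n^d},
\end{equation}
when it exists. Here $n$ runs over all positive integers. For $s=d$ this
is the Hilbert--Samuel multiplicity, by Lech's formula. For $s>d$ it is
governed by the syzygies of $f_1^n,\ldots,f_s^n$, which in characteristic
zero have no evident relation to the syzygies of $f_1,\ldots,f_s$.

In dimension two we can allow arbitrary ideals in place of the principal
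ideals $(f_i)$, and we can let the exponents vary independently. A
function on $\Q_{>0}^s$ is {\em piecewise quadratic} if $\Q_{>0}^s$ is a
finite union of relatively open rational polyhedral cones, on each of
which the function is a quadratic form with rational coefficients. We
write $|a|=a_1+\cdots+a_s$.

\begin{theorem}\label{t:main}
Let $(R,\mm)$ be a two-dimensional Noetherian local ring containing $\Q$,
and let $I_1,\ldots,I_s$ be ideals whose sum is $\mm$-primary. There are
a continuous piecewise quadratic function $\phi$ and an integer $n_0$
such that
\[
\len R/(I_1^{a_1}+\cdots+I_s^{a_s}) \;=\; \phi(a)+O(|a|)
\]
for all integers $a_1,\ldots,a_s\geq n_0$.
\end{theorem}

\begin{corollary}\label{c:rational}
If $R$ contains $\Q$ and $d\leq 2$, then $e(\f)$ exists and is rational.
\end{corollary}

For $d=2$ take $I_i=(f_i)$ and $a=(n,\ldots,n)$. The cases $d<2$ follow,
because passing from $(R,\f)$ to $(R[[z]],(\f,z))$ multiplies the length
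in \eqref{e:conca} by $n$. The same operation carries the next theorem to
all dimensions $d\geq 3$.

\begin{theorem}\label{t:irrational}
There are linear forms $l_1,\ldots,l_{12}$ in $R=\C[[x,y,z]]$ such that
\[
e(l_1^3,\ldots,l_6^3,\,l_7^4,\ldots,l_{12}^4)
\;=\; \frac{35}{3}+\frac{\sqrt 3}{4}.
\]
\end{theorem}

The earlier rationality results for \eqref{e:conca} that we know of
concern special classes of rings. They include monomial ideals and
binomial hypersurfaces \cite{Con}, and the $2\times 2$ minors of a
generic matrix \cite{MS}. Lengths defined by the powers of two ideals
were studied by Fields \cite{Fie}. For the usual Hilbert--Kunz
multiplicity in characteristic $p$, Brenner \cite{Br1} and Trivedi
\cite{Tr1} proved rationality for graded rings of dimension two, and
Brenner \cite{Br2} later found irrational values in higher dimension. The
proofs in \cite{Br1,Tr1} use the Harder--Narasimhan filtration of a
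syzygy bundle on a single projective curve, and so depend on the grading.
Theorem~\ref{t:main} needs no grading, and $R$ need not be normal or even
reduced. A different invariant in characteristic zero is the limit of the
Hilbert--Kunz multiplicities of the reductions modulo $p$; see
\cite{Tr2}. We make no claim about that limit.

The plan of the paper is the following. Section~\ref{sec2} concerns
vector bundles on a resolution of a surface singularity that are built
from a constant vector space with one filtration for each boundary curve.
Theorems~\ref{t:zariski} and \ref{t:h1} give a rational Zariski
decomposition for such data and compute the first cohomology of the
bundle. In rank one this is classical; see \cite{Zar} and \cite{CS}. The
construction of the bundles is modelled on Klyachko's description of
toric bundles \cite{Kly}, and the idea that asymptotic slopes are
controlled by constant subspaces of a multiply filtered space is familiar
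from Faltings and W\"ustholz \cite{FW}.

In Section~\ref{sec3} we apply these results to syzygy bundles. This
yields a formula for $\phi$ (Theorem~\ref{t:formula}) and the proof of
Theorem~\ref{t:main}. The formula involves only intersection numbers and
orders of vanishing. In particular, for plane curve germs $f_i$ the
number $e(\f)$ is an equisingularity invariant. In Section~\ref{sec4} we
prove Theorem~\ref{t:irrational}, and we deduce an irrational example in
which $\f$ minimally generates the maximal ideal.

\smallskip

Two small examples show how $e(\f)$ differs from its counterpart in
characteristic $p$. The values are instances of Example~\ref{ex:balanced}.

\begin{example}
In $\C[[x,y]]$ we have $e(x,y)=1$ and $e(x,y,x+y)=3/4$. Thus $e(\f)$
depends on the generators. In characteristic $p$ the ideal
$(x^n,y^n,(x+y)^n)$ has colength $n^2$ whenever $n$ is a power of $p$, so
our formula does not hold there.
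\end{example}

\begin{example}
Let $R=\C[[x,y,z]]/(g)$, where $g$ defines a smooth plane curve of degree
$\delta$ that misses the three coordinate points. Then
$e(x,y,z)=3\delta/4$ for every such $g$. By contrast, the Hilbert--Kunz
multiplicity takes infinitely many values in Monsky's family of smooth
quartics in characteristic two \cite{Mon2}.
\end{example}

\section{A Zariski decomposition for filtered vector spaces}
\label{sec2}

In this section $R$ is a complete normal local domain of dimension two,
with fraction field $K$ and with an algebraically closed coefficient
field $k$ of characteristic zero. Fix a projective birational morphism
$X\to\Spec R$, with $X$ regular, whose closed fibre is a curve. Fix a
simple normal crossings divisor $B$ on $X$ that contains this curve. The
components of the closed fibre are called {\em exceptional}; the letter
$C$ always denotes one of them, while $Y$ denotes any prime divisor.

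We use the following standard facts \cite{Lip1}. A coherent sheaf on $X$
has $H^1$ of finite length and $H^2=0$. The intersection form on
exceptional divisors is negative definite. For every $N$ there is an
effective exceptional divisor $A$ with $-A\cdot C\geq N$ for all $C$.

Let $V$ be a $k$-vector space of dimension $r$. A {\em weight} on $V$ is
a function $w\colon V\setminus\{0\}\to\Q$ such that each set
$F^\lambda=\{\xi : w(\xi)\geq\lambda\}\cup\{0\}$ is a subspace. A basis
{\em splits} $w$ if every $F^\lambda$ is spanned by basis vectors. Any
two flags, and hence any two weights, have a common splitting basis. For
such a basis $\xi_1,\ldots,\xi_r$ put
\[
\deg_w V=\sum_j w(\xi_j), \qquad
\langle w,w'\rangle=\sum_j w(\xi_j)\,w'(\xi_j).
\]
These numbers do not depend on the basis. For a subspace $U$ we define
$\deg_w U$ by restricting $w$. A complete flag $\Psi$ and a weakly
decreasing vector $\omega\in\Q^r$ determine a weight $w(\Psi,\omega)$,
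with value $\omega_j$ on $\Psi_j\setminus\Psi_{j-1}$. Every weight has
this form, and
\begin{equation}\label{e:degU}
\deg_w U=\omega_r\dim U+\sum_{j<r}(\omega_j-\omega_{j+1})\dim(U\cap\Psi_j).
\end{equation}

A {\em system} $w=(w_Y)$ consists of one weight for each component $Y$ of
$B$; we set $w_Y=0$ for all other prime divisors. We extend the notation
$w(\Psi,\omega)$ to systems, with one flag and one vector for each
component. A system is {\em integral} if all its values are integers. Let
$\|w\|$ be the largest of their absolute values. If $D$ is a $\Q$-divisor
supported on $B$, then $w+D$ is obtained by adding to each $w_Y$ the
coefficient of $Y$ in $D$. Define
\begin{gather*}
\deg w=\sum_C\deg_{w_C}V, \qquad
d_C(U)=\sum_Y (C\cdot Y)\deg_{w_Y}U, \\
Q(w)=\sum_{(Y,Y')}(Y\cdot Y')\,\langle w_Y,w_{Y'}\rangle .
\end{gather*}
The sum for $d_C$ includes $Y=C$. The sum for $Q$ is over ordered pairs
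of components of $B$, at least one of which is exceptional.

\begin{definition}\label{d:nef}
A system $w$ is {\em nef} if $d_C(U)\leq d_C(F)$ whenever $C$ is
exceptional, $F'\subset F$ are consecutive subspaces in the filtration of
$w_C$, and $F'\subseteq U\subseteq F$. A {\em minorant} of $w$ is a
system $v$ with $v_C\leq w_C$ for all exceptional $C$, and $v_Y=w_Y$ for
all other $Y$.
\end{definition}

Replacing $w$ by $w-A$ adds $-(A\cdot C)\dim F/U$ to $d_C(F)-d_C(U)$.
Hence there is an effective exceptional divisor $A$ such that
\begin{equation}\label{e:some-minorant}
w-\|w\|A \text{ is a nef minorant of $w$, for every system $w$.}
\end{equation}

An integral system defines a vector bundle. For each $Y$, with local
equation $t_Y$ and filtration $F_Y^\lambda$, consider the lattice
\[
\Lambda_Y(w)=\sum_{\lambda\in\Z}F_Y^\lambda\otimes t_Y^{-\lambda}\OO_{X,Y}
\;\subseteq\; V\otimes_k K.
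\]
It determines $w_Y$, since $\xi\otimes t_Y^{-\lambda}$ lies in it exactly
when $w_Y(\xi)\geq\lambda$. Let $\VV(w)$ be the sheaf whose sections on
an open set are the elements lying in $\Lambda_Y(w)$ for every $Y$ that
meets the set. At most two components of $B$ pass through a given point.
If $\xi_1,\ldots,\xi_r$ splits their weights, then near that point
\begin{equation}\label{e:local}
\VV(w)=\bigoplus_j\,\xi_j\otimes\OO_X\Bigl(\sum_Y w_Y(\xi_j)\,Y\Bigr).
\end{equation}
Thus $\VV(w)$ is locally free, and $\VV(w+D)=\VV(w)(D)$ for integral $D$.

Here are the two results of this section. Implied constants depend only
on $X$, $B$ and $r$, unless we say otherwise.

\begin{theorem}\label{t:zariski}
Every system $w$ has a greatest nef minorant $P(w)$. For fixed flags
$\Psi$, the set of all $\omega$ is a finite union of relatively open
rational polyhedral cones, on each of which
\[
P(w(\Psi,\omega))=w(\Phi,L\omega)
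\]
for fixed flags $\Phi$ and a fixed $\Q$-linear map $L$.
\end{theorem}

\begin{theorem}\label{t:h1}
If $w$ and $P(w)$ are integral, then
\[
h^1(X,\VV(w))=\tfrac12\bigl(Q(P(w))-Q(w)\bigr)+O(1+\|w\|).
\]
\end{theorem}

Weights are rational by definition, so Theorem~\ref{t:zariski} includes
the rationality of $P(w)$. The flags of $P(w)$ are allowed to differ from
those of $w$. We first describe the restriction of $\VV(w)$ to an
exceptional curve. We then compare nefness with generation by global
sections, in both directions, and finally prove the two theorems.

\begin{lemma}\label{l:restrict}
Let $w$ be integral, and put $W_\lambda=F_C^\lambda/F_C^{\lambda+1}$. Then
\[
\VV(w)|_C\cong\bigoplus_\lambda\WW_\lambda\otimes\OO_C(\lambda C),
\]
where $\WW_\lambda\subseteq W_\lambda\otimes k(C)$ is a vector bundle on
which $1\otimes d$ is a connection with logarithmic poles on
$C\cap(B-C)$. For $F_C^{\lambda+1}\subseteq U\subseteq F_C^\lambda$, the
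quotient bundle of $\WW_\lambda\otimes\OO_C(\lambda C)$ induced by
$W_\lambda\to F_C^\lambda/U$ has degree $d_C(F_C^\lambda)-d_C(U)$.
\end{lemma}

\begin{proof}
Let $t=t_C$. The generic fibre $\Lambda_C/t\Lambda_C$ is the direct sum
of the images of the modules $F_C^\lambda\otimes t^{-\lambda}\OO_{X,C}$,
and the image with index $\lambda$ is the generic fibre of
$W_\lambda\otimes\OO_C(\lambda C)$. Each summand in \eqref{e:local}
restricts into one of these images, so the decomposition extends over
$C$. Away from the other components of $B$ we have
$\WW_\lambda=W_\lambda\otimes\OO_C$. At a point of $C\cap Y$ with local
parameter $u$, a basis of $\WW_\lambda$ is given by the elements
$\xi_j\otimes u^{-w_Y(\xi_j)}$ with $w_C(\xi_j)=\lambda$. This proves the
assertion about the connection. We may choose the $\xi_j$ to be adapted
to $U$ as well. The point then contributes
$\deg_{w_Y}F_C^\lambda-\deg_{w_Y}U$ to the degree of the quotient. The
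twist contributes $\lambda C^2\dim F_C^\lambda/U$, which is the term
$Y=C$.
\end{proof}

\begin{lemma}\label{l:RR}
If $v$ is an integral minorant of an integral system $w$, then
\[
\chi\bigl(\VV(w)/\VV(v)\bigr)
=\tfrac12\bigl(Q(w)-Q(v)\bigr)+O(\deg w-\deg v).
\]
\end{lemma}

\begin{proof}
Suppose $v_C\neq w_C$. Let $\lambda$ be the largest integer at which
their filtrations differ, and let $F=F_C^\lambda(w)$. Choose a hyperplane
$U$ in $F$ containing $F_C^\lambda(v)$. It contains $F_C^{\lambda+1}(w)$,
so replacing $F$ by $U$ gives a system $w'$ with $v\leq w'\leq w$ and
$\deg w'=\deg w-1$. By induction it suffices to treat the pair $w',w$.

In a basis adapted to $w_C$, $U$ and $w_Y$, just one vector changes its
weight at $C$, from $\lambda$ to $\lambda-1$. Its weight at $Y$ is
$\deg_{w_Y}F-\deg_{w_Y}U$. Hence $\VV(w)/\VV(w')$ is the line bundle on
$C$ of degree $\delta=d_C(F)-d_C(U)$ from Lemma~\ref{l:restrict}, and
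$Q(w)-Q(w')=2\delta-C^2$. Now apply Riemann--Roch on $C$.
\end{proof}

The characteristic enters through the following elementary fact, which we
apply to fields whose constants are reduced to $k$.

\begin{lemma}\label{l:constant}
Let $E\supseteq k$ be a field with a set of derivations whose common
kernel is $k$. An $E$-subspace of $E^m$ that is stable under these
derivations is spanned by vectors in $k^m$.
\end{lemma}

\begin{proof}
Take the basis in reduced row echelon form. A derivative of a basis
vector lies in the subspace and vanishes in all pivot positions, so it is
zero.
\end{proof}

The next proof begins with the usual bound on the gaps between the slopes
of a bundle with a connection. By the {\em slopes} of a bundle we mean
its Harder--Narasimhan slopes.

\begin{proposition}\label{p:nef}
There is an effective exceptional divisor $A_0$ such that the following
hold for every nef integral system $w$.
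\begin{itemize}
\item[(i)] The global sections of $\VV(w-A_0)$ generate
$\Lambda_C(w-A_0)$ for every $C$.
\item[(ii)] $h^1(\VV(w))=O(1)$.
\item[(iii)] For each effective exceptional divisor $A$, the number
$h^1(\VV(w+A)/\VV(w))$ is bounded independently of $w$.
\end{itemize}
\end{proposition}

\begin{proof}
{\em Step 1: The slopes of $\VV(w)|_C$ are bounded below.} Let $\Omega$
be the sheaf of logarithmic differentials on $C$ from
Lemma~\ref{l:restrict}, and let $\kappa=\max(0,\deg\Omega)$. Let
$\mu_1>\cdots>\mu_m$ be the slopes of $\WW_\lambda$. Take the largest $j$
with $\mu_j-\mu_{j+1}>\kappa$, or $j=0$ if there is none, and let $\GG$
be the $j$-th Harder--Narasimhan subbundle. The connection induces an
$\OO_C$-linear map $\GG\to(\WW_\lambda/\GG)\otimes\Omega$. It is zero,
because all slopes of the source exceed all slopes of the target. By
Lemma~\ref{l:constant}, the generic fibre of $\GG$ comes from a subspace
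of $W_\lambda$. Since $w$ is nef, Lemma~\ref{l:restrict} shows that
$(\WW_\lambda/\GG)\otimes\OO_C(\lambda C)$ has nonnegative degree. Its
consecutive slopes differ by at most $\kappa$. Its least slope, which is
also the least slope of $\WW_\lambda\otimes\OO_C(\lambda C)$, is
therefore at least $-r\kappa$.

{\em Step 2: A vanishing criterion.} Let $g_C$ be the genus of $C$.
Suppose that $\FF$ is a vector bundle on $X$ and that, for every $C$, all
slopes of $\FF|_C$ are at least $2g_C-2-C^2$. We claim that $H^1(\FF)=0$.
A nonzero effective exceptional divisor $Z$ has a component $C$ with
$Z\cdot C<0$. In the sequence
\[
0\to\FF(C-Z)|_C\to\FF|_Z\to\FF|_{Z-C}\to 0
\]
the first term has all slopes greater than $2g_C-2$, so it has no $H^1$.
By induction $H^1(\FF|_Z)=0$ for all $Z$, and the theorem on formal
functions gives the claim.

{\em Step 3: Conclusion.} Choose $A_0$ with all $-A_0\cdot C$ large, and
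put $\FF=\VV(w-A_0)$. By Steps 1 and 2, a single choice ensures, for all
$w$ and $C$, that $H^1(\FF)=H^1(\FF(-C))=0$ and that the slopes of
$\FF|_C$ exceed $2g_C-1$. Then $\FF|_C$ is globally generated and its
sections lift to $X$. Nakayama's lemma gives (i). Moreover
$h^1(\VV(w))=h^1(\VV(w)/\FF)$. This last quotient, like the quotient in
(iii), is filtered by twists of the bundles $\VV(w)|_C$ by a fixed list
of line bundles. On a fixed curve, $h^1$ is bounded for bundles of
bounded rank whose slopes are bounded below. This proves (ii) and (iii).
\end{proof}

For the converse direction we differentiate global sections. This use of
Wronskians goes back to work on vanishing sums in function fields, such
as \cite{BM}, and the saturation of a lattice under derivations is that
of G\'erard and Levelt \cite{GL}.

We need a remark on derivations, since $X$ is not of finite type over
$k$. Choose a subring $k[[y_1,y_2]]$ over which $R$ is finite, and extend
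$\partial/\partial y_1$ and $\partial/\partial y_2$ to $K$. Let $t,u$ be
regular parameters at a closed point $p\in X$, so that
$\widehat\OO_{X,p}=k[[t,u]]$. The chain rule expresses $\partial_t$ and
$\partial_u$ in terms of the $\partial/\partial y_i$ on $k[[y_1,y_2]]$,
and hence on the algebraic extension $K$. Evaluating on $t$ and $u$ shows
that the matrix of coefficients is inverse to a matrix over $K$. So
$\partial_t$ and $\partial_u$ are $K$-linear combinations of the
$\partial/\partial y_i$. They therefore preserve
$K\cap\widehat\OO_{X,p}=\OO_{X,p}$. As $X$ is of finite type over
$k[[y_1,y_2]]$, they map $\OO_X$ into $\OO_X(\Gamma)$ for some effective
divisor $\Gamma$.

\begin{proposition}\label{p:sections}
There is an effective exceptional divisor $A_1$ such that every integral
system $w$ has an integral minorant $v$ with $H^0(\VV(v))=H^0(\VV(w))$
and with $v-A_1$ nef.
\end{proposition}

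\begin{proof}
Put $M=H^0(\VV(w))$. It spans $V\otimes K$ over $K$. For each $C$ fix,
independently of $w$, a closed point of $C$ and regular parameters $t,u$
there with $t=t_C$. The derivations $\theta_1=t\partial_t$ and
$\theta_2=\partial_u$ preserve every $t^j\OO_{X,C}$. They act on the
associated graded ring $k(C)[t,t^{-1}]$, and their common kernel in its
fraction field $E$ is $k$. Call a product of $j$ of the $\theta_i$ an
{\em operator of order $j$}. Let $L_C$ be the $\OO_{X,C}$-module spanned
by all $\Delta\sigma$, where $\sigma\in M$ and $\Delta$ is an operator of
order less than $r$. It is a lattice with
$M\subseteq L_C\subseteq\Lambda_C(w)$.

{\em Step 1: The lattice $L_C$ is spanned by elements of the form
$\xi\otimes t^j$.} Let $0\neq\sigma\in M$. The coordinates of $\sigma$
span a $k$-subspace of $K$ of dimension $m\leq r$. Choose a basis
$g_1,\ldots,g_m$ of it that splits the weight $\ord_C$, put
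$n_j=\ord_C g_j$, and write $\sigma=\sum_j\xi_j\otimes g_j$. The initial
forms $\bar g_j\in E$ are linearly independent over $k$.

Consider the $E$-span of the vectors
$(\Delta\bar g_1,\ldots,\Delta\bar g_m)$ with $\Delta$ of order at most
$i$. These spans increase strictly with $i$ until they become stable
under $\theta_1$ and $\theta_2$, so the one with $i=m-1$ is stable. It is
all of $E^m$, since otherwise Lemma~\ref{l:constant} would give a
$k$-linear relation among the $\bar g_j$. Hence there are operators
$\Delta_1,\ldots,\Delta_m$ of order less than $r$ for which the matrix
$(t^{-n_j}\Delta_ig_j)$ is invertible over $\OO_{X,C}$. For every
operator $\Delta$ we have
\[
\Delta\sigma=\sum_j(t^{-n_j}\Delta g_j)\,(\xi_j\otimes t^{n_j}),
\]
with coefficients in $\OO_{X,C}$. So the $\Delta\sigma$ of order less
than $r$ span the same module as the $\xi_j\otimes t^{n_j}$.

{\em Step 2: Definition of $v$.} Put
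$v_C(\xi)=\max\{\lambda:\xi\otimes t^{-\lambda}\in L_C\}$, and put
$v_Y=w_Y$ for the other $Y$. Then $v$ is an integral minorant of $w$, and
$\Lambda_C(v)=L_C$ by Step 1. Since $M\subseteq L_C$ for all $C$, we have
$H^0(\VV(v))=M$.

{\em Step 3: A bounded twist of $v$ is nef.} Fix $C$. There is an
effective divisor $\Gamma'$, not containing $C$, such that $\theta_1$ and
$\theta_2$ map $\OO_X$ into $\OO_X(\Gamma')$. Add to $\Gamma'$ one copy
of each component of $\Gamma'+B-C$, and call the result $\Gamma$. By the
Leibniz rule, $\theta_i$ maps $\VV(v)(j\Gamma)$ into
$\VV(v)((j+1)\Gamma)$. So the generators $\Delta\sigma$ of $\Lambda_C(v)$
are global sections of $\VV(v)(r\Gamma)$. It follows that
$\VV(v)(r\Gamma)|_C$ is generically generated by global sections, and so
each of its quotient bundles has nonnegative degree. In the notation of
Definition~\ref{d:nef}, applied to $v$, Lemma~\ref{l:restrict} gives
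\[
d_C(F)-d_C(U)\;\geq\;-r\,(\Gamma\cdot C)\dim F/U .
\]
The divisor $\Gamma=\Gamma_C$ does not depend on $w$. It suffices to
choose $A_1$ with $-A_1\cdot C\geq r\,\Gamma_C\cdot C$ for all $C$.
\end{proof}

The inequalities defining nefness change when two values of a weight
merge, so the following point needs proof.

\begin{lemma}\label{l:closed}
For fixed flags $\Phi$, the set of rational $\mu$ such that $w(\Phi,\mu)$
is nef is closed.
\end{lemma}

\begin{proof}
Consider a convergent sequence in this set, and fix $C$. After passing to
a subsequence, the weights at $C$ all have the same filtration
$0=F_0\subset\cdots\subset F_m=V$. The inequalities $d_C(U)\leq d_C(F_j)$
for $F_{j-1}\subseteq U\subseteq F_j$ persist in the limit. Let
$F_p\subset F_q$ be consecutive subspaces of the limit weight. By
\eqref{e:degU}, every weight $w$ satisfies
\[
\deg_w(U+U')+\deg_w(U\cap U')\geq\deg_wU+\deg_wU'.
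\]
For the limit weight at $C$, equality holds when $U$ and $U'$ lie between
$F_p$ and $F_q$. Since $C\cdot Y\geq0$ for $Y\neq C$, the function $d_C$
of the limit system satisfies the displayed inequality on this interval.
For $F_p\subseteq U\subseteq F_q$ and $p<j\leq q$ we get
\[
d_C(U+F_j)-d_C(U+F_{j-1})\;\geq\;
d_C(F_j)-d_C\bigl((U+F_{j-1})\cap F_j\bigr)\;\geq\;0.
\]
Summing over $j$ gives $d_C(F_q)\geq d_C(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:zariski}]
Call a subset of $\Q^N$ {\em semilinear} if it is a finite Boolean
combination of rational linear half-spaces. Such a set is a finite union
of relatively open rational polyhedral cones, and its projections are
again semilinear.

{\em Step 1: There is a nef minorant of maximal degree.} Fix $\Psi$. For
another collection of flags $\Phi$, let
\[
S_\Phi=\{(\omega,\mu): w(\Phi,\mu)\text{ is a nef minorant of }
w(\Psi,\omega)\}.
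\]
Attach to each subspace $U\subseteq V$ the table of the dimensions of its
intersections with all members of all the flags in $\Phi$ and $\Psi$.
Call the set of tables that occur the {\em type} of $\Phi$. There are
finitely many types. The table of $U$ determines the linear forms
\eqref{e:degU} and all inclusions between $U$ and members of the flags.
The tables of lines determine the inequalities that define a minorant.
Hence $S_\Phi$ is semilinear and depends only on the type. We let $\Phi$
run over one representative of each type.

For fixed $\omega$, the fibre of $S_\Phi$ is closed by
Lemma~\ref{l:closed}, so it is a finite union of closed rational
polyhedra. Some fibre is nonempty, by \eqref{e:some-minorant}. The degree
of $w(\Phi,\mu)$ is a linear function of $\mu$ that does not depend on
$\Phi$, and on the fibres it is at most $\deg w(\Psi,\omega)$. So it
attains a maximum on their union.

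{\em Step 2: Comparison of sections.} We claim that there is an effective
exceptional divisor $A_2$ with the following property. If $w$ is integral
and $P$ is a nef minorant of maximal degree which is also integral, then
\begin{equation}\label{e:compare}
H^0(\VV(w))\subseteq H^0(\VV(P+A_2)).
\end{equation}
Take $v$ as in Proposition~\ref{p:sections}. Every section of
$\VV(P-A_0)$ is a section of $\VV(w)$, and hence of $\VV(v)$. So
$P-A_0\leq v$, by Proposition~\ref{p:nef}(i). On the other hand
$\deg(v-A_1)\leq\deg P$ by maximality. Thus $\deg v-\deg(P-A_0)\leq b$,
where $b$ is $r$ times the sum of the coefficients of $A_0+A_1$.
Comparing the two weights at $C$ in a common splitting basis gives
$v_C\leq P_C+b$. We may take $A_2=b\sum_CC$.

{\em Step 3: A nef minorant $P$ of maximal degree is the greatest one.}
Let $P'$ be any nef minorant of $w$. For sufficiently divisible $n$,
apply Step 2 to $nw$ and $nP$, and Proposition~\ref{p:nef}(i) to $nP'$.
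This gives $nP'-A_0\leq nP+A_2$. Letting $n$ grow, we find $P'\leq P$.

{\em Step 4: Piecewise linearity.} The set of $(\omega,\mu)\in S_\Phi$ at
which the maximum in Step 1 is attained is semilinear. At such a point
$w(\Phi,\mu)=P(w(\Psi,\omega))$, so $\mu$ is determined by $\omega$.
Write the set as a finite union of relatively open cones. The projection
to $\omega$ is injective on each cone, hence on its linear span, and so
$\mu$ is a linear function of $\omega$ there. The images of these cones,
for all $\Phi$, cover the set of all $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:h1}]
Put $P=P(w)$. By \eqref{e:some-minorant}, both $\|P\|$ and
$\deg w-\deg P$ are $O(\|w\|)$. By \eqref{e:compare}, the length of
$H^0(\VV(w))/H^0(\VV(P))$ is at most $h^0(\VV(P+A_2)/\VV(P))$. This
number is $O(1+\|w\|)$, by Lemma~\ref{l:RR} and
Proposition~\ref{p:nef}(iii). Since also $h^1(\VV(P))=O(1)$, the long
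exact cohomology sequence gives
\[
h^1(\VV(w))=-\chi\bigl(\VV(w)/\VV(P)\bigr)+O(1+\|w\|).
\]
Lemma~\ref{l:RR} completes the proof.
\end{proof}

\section{Computing the multiplicity in dimension two}
\label{sec3}

We now prove Theorem~\ref{t:main}. Put $I=\sum I_i$ and
$J(a)=\sum I_i^{a_i}$. Since $J(a)\supseteq I^{|a|}$, we have
\begin{equation}\label{e:small}
\len N/J(a)N=O(|a|)
\quad\text{if $N$ is a finite module of dimension at most one.}
\end{equation}

Suppose first that $R$ is as in Section~\ref{sec2} and that all $I_i$ are
nonzero. By resolution of singularities for excellent surfaces
\cite{Lip2}, followed by blowing up points, we can choose $X$ and $B$ so
that $I_i\OO_X=\OO_X(-D_i)$ for effective divisors $D_i$ supported on
$B$. Let
\[
V=\{\xi\in k^s:\xi_1+\cdots+\xi_s=0\},
\]
and for $a\in\Q_{>0}^s$ define a system on $V$ by
\[
w(a)_Y(\xi)=-\max\{a_i\ord_YD_i:\xi_i\neq0\}.
\]
We regard a divisor supported on $B$ as a system on a one-dimensional
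space, so that $Q(D_i)$ is defined.

\begin{theorem}\label{t:formula}
In this situation Theorem~\ref{t:main} holds with
\begin{equation}\label{e:formula}
\phi(a)=\frac12\Bigl(Q\bigl(P(w(a))\bigr)-\sum_{i=1}^sa_i^2\,Q(D_i)\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
In Steps 1--3 the vector $a$ is integral. Put $w=w(a)$ and
$\JJ=J(a)\OO_X$.

{\em Step 1: The syzygy bundle.} Summation gives an exact sequence
\begin{equation}\label{e:syzygy}
0\to\VV(w)\to\bigoplus_i\OO_X(-a_iD_i)\to\JJ\to0 .
\end{equation}
Indeed, the kernel is the intersection of the middle term with
$V\otimes K$, and we can compare it with $\VV(w)$ along each $Y$. Put
$\alpha_i=a_i\ord_YD_i$, and choose $j$ with $\alpha_j$ minimal. If
$\epsilon_1,\ldots,\epsilon_s$ is the standard basis of $k^s$, then the
vectors $\epsilon_i-\epsilon_j$ for $i\neq j$ split $w_Y$, with values
$-\alpha_i$. An element $\sum_{i\neq j}(\epsilon_i-\epsilon_j)\otimes g_i$
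lies in either lattice exactly when $\ord_Yg_i\geq\alpha_i$ for all
$i\neq j$.

{\em Step 2: Reduction to cohomology.} We claim that
\begin{equation}\label{e:cohomology}
\len R/J(a)=\chi(\OO_X/\JJ)+h^1(\VV(w))+O(|a|).
\end{equation}
Let $J'=\sum_iH^0(\OO_X(-a_iD_i))$. The module
$\bigoplus_nH^0(I_i^n\OO_X)$ is finite over the Rees algebra of $I_i$,
because $X$ is proper over $R$. So there is a nonzero $g\in\mm$,
independent of $a$, with $gJ'\subseteq J(a)\subseteq J'$. The kernel and
cokernel of multiplication by $g$ on $R/J(a)$ have equal length. Hence
$\len J'/J(a)=O(|a|)$, by \eqref{e:small}.

The line bundles $\OO_X(-a_iD_i)$ are globally generated, so their $h^1$
is bounded, by Proposition~\ref{p:nef}(ii) in rank one. From
\eqref{e:syzygy} we obtain $h^1(\JJ)=O(1)$ and
$\len H^0(\JJ)/J'=h^1(\VV(w))+O(1)$. The cohomology sequence of
$\JJ\subseteq\OO_X$ then gives $\len R/H^0(\JJ)=\chi(\OO_X/\JJ)+O(1)$.
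This proves \eqref{e:cohomology}.

{\em Step 3: The Euler characteristic.} Let $Y$ and $Y'$ be components of
$B$, and put $\alpha_i=a_i\ord_YD_i$ and $\beta_i=a_i\ord_{Y'}D_i$. A
common splitting basis shows that
\[
\langle w_Y,w_{Y'}\rangle
=\sum_{p,q\geq0}\codim_V\bigl(F_Y^{-p}+F_{Y'}^{-q}\bigr).
\]
Here $F_Y^{-p}=V\cap k^S$ and $F_{Y'}^{-q}=V\cap k^T$, where
$S=\{i:\alpha_i\leq p\}$ and $T=\{i:\beta_i\leq q\}$. The codimension is
$s-|S\cup T|+\eta$, where $\eta=-1$ if $S$ and $T$ are both empty,
$\eta=1$ if they are nonempty and disjoint, and $\eta=0$ otherwise.
Therefore
\begin{equation}\label{e:pairing}
\langle w_Y,w_{Y'}\rangle
=\sum_i\alpha_i\beta_i-(\min_i\alpha_i)(\min_i\beta_i)+\nu_{YY'},
\end{equation}
where $\nu_{YY'}$ counts the pairs $(p,q)$ with $\eta=1$. Note that
$\nu_{YY}=0$.

Let $Z$ be the coefficientwise minimum of the divisors $a_iD_i$. It is
exceptional, since $I$ is $\mm$-primary. The sheaf $\OO_X(-Z)/\JJ$ is
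supported at the double points of $B$. At a point of $Y\cap Y'$ it has as
a basis the monomials $t_Y^pt_{Y'}^q$ with $\eta=1$. Summing
\eqref{e:pairing} gives
\[
Q(w)=\sum_ia_i^2Q(D_i)-Z^2+2\len\OO_X(-Z)/\JJ .
\]
Since $\chi(\OO_Z)=-Z^2/2+O(|a|)$ by Lemma~\ref{l:RR}, it follows that
\begin{equation}\label{e:chi}
\chi(\OO_X/\JJ)=\tfrac12\Bigl(Q(w)-\sum_ia_i^2Q(D_i)\Bigr)+O(|a|).
\end{equation}

{\em Step 4: Conclusion.} Subdivide $\Q_{>0}^s$ by the hyperplanes
$a_i\ord_YD_i=a_j\ord_YD_j$. On each cone we have $w(a)=w(\Psi,\omega)$
with fixed flags $\Psi$ and with $\omega$ linear in $a$. By
Theorem~\ref{t:zariski}, the function \eqref{e:formula} is piecewise
quadratic, and there is an integer $N>0$ such that $P(w(a))$ is integral
whenever $N$ divides all $a_i$. For these $a$, Theorem~\ref{t:h1}
together with \eqref{e:cohomology} and \eqref{e:chi} gives
$\len R/J(a)=\phi(a)+O(|a|)$.

The length is nondecreasing in each $a_i$, and $\phi$ is homogeneous of
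degree two, so $\phi$ is nondecreasing too. If
$(1-\epsilon)a\leq b\leq(1+\epsilon)a$ with $0<\epsilon<1$, then
$\phi(b)$ lies between $(1-\epsilon)^2\phi(a)$ and
$(1+\epsilon)^2\phi(a)$. Hence $\phi$ is continuous. Being piecewise
quadratic, it changes by $O(|a|)$ under a bounded change of $a$. Rounding
the $a_i$ up and down to multiples of $N$ now proves the estimate
whenever all $a_i\geq N$.
\end{proof}

In characteristic $p$ one removes nilpotents by applying Frobenius. We
use a coefficient field at each generic point instead.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Completing $R$ and extending a coefficient field does not change the
lengths. So we may assume that $R$ is finite over $S=k[[y_1,y_2]]$, with
$k$ algebraically closed. All lengths below are dimensions over $k$. Let
$L$ be the fraction field of $S$. If finite $R$-modules $M$ and $M'$
become isomorphic after tensoring with $L$ over $S$, then there are maps
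in both directions whose cokernels have dimension at most one. By
\eqref{e:small},
\begin{equation}\label{e:generic}
\len M/J(a)M=\len M'/J(a)M'+O(|a|).
\end{equation}

We have $R\otimes_SL=\prod R_\pp$, where $\pp$ runs over the primes with
$\dim R/\pp=2$. The residue field of $R_\pp$ is separable over $L$, so by
Hensel's lemma it lifts to a subfield of $R_\pp$ containing $L$. Let
$N_\pp$ be the integral closure of $S$ in this subfield. It is isomorphic
to the normalization of $R/\pp$, and is a ring of the kind considered in
Section~\ref{sec2}. Let $T_\pp\subseteq R_\pp$ be the subring generated
by $N_\pp$ and the image of $R$. It is finite over $S$, so its image in
the residue field is integral over $S$. Hence $T_\pp=N_\pp\oplus\nn$ for
an ideal $\nn$ with $\nn^{c+1}=0$ for some $c$. By \eqref{e:generic},
\[
\len R/J(a)=\sum_\pp\len T_\pp/J(a)T_\pp+O(|a|).
\]

Fix $\pp$. Let $I_i'\subseteq N_\pp$ be generated by the image of $I_i$
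modulo $\nn$, and put $J'(a)=\sum(I_i')^{a_i}$. The ideals $I_iT_\pp$ and
$I_i'T_\pp$ agree modulo $\nn$, so the $n$-th power of either lies in the
$(n-c)$-th power of the other. Thus, if all $a_i>c$ and
$\mathbf c=(c,\ldots,c)$,
\[
J'(a+\mathbf c)\,T_\pp\;\subseteq\;J(a)\,T_\pp\;\subseteq\;
J'(a-\mathbf c)\,T_\pp .
\]
Theorem~\ref{t:formula}, applied to the nonzero ideals among the $I_i'$,
provides a function $\phi_\pp$ for $N_\pp$. The $N_\pp$-module $T_\pp$
has rank $m_\pp$, the length of the Artinian ring $R_\pp$ over itself. By
\eqref{e:generic} over $N_\pp$, both outer ideals above have colength
$m_\pp\phi_\pp(a)+O(|a|)$ when all $a_i$ are large. The theorem follows
with $\phi=\sum m_\pp\phi_\pp$.
\end{proof}

Neither the genera of the exceptional curves nor the positions of the
double points of $B$ appear in \eqref{e:formula}. We record this.

\begin{corollary}\label{c:numerical}
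In Theorem~\ref{t:formula}, for a fixed field $k$, the function $\phi$
depends only on the numbers $C\cdot Y$ and $\ord_YD_i$. In particular,
for nonzero $f_1,\ldots,f_s\in\C[[x,y]]$ generating an $\mm$-primary
ideal, $e(\f)$ is determined by the weighted dual graph of an embedded
resolution of $f_1\cdots f_s=0$, labelled with the orders of vanishing of
the $f_i$.
\end{corollary}

\begin{example}\label{ex:balanced}
Let $s\geq2$ and $I_i=(f_i)$. Suppose that $D_i=b_iZ_0+S_i$, where $Z_0$
is exceptional, $b_i>0$, and the strict transforms $S_i$ have pairwise no
common component. Put $b=\sum b_i$ and $\delta=-Z_0^2$, and assume that
$(s-1)b_i\leq b$ for all $i$. Then
\[
e(\f)=\frac\delta2\Bigl(\frac{b^2}{s-1}-\sum_ib_i^2\Bigr).
\]
This has the same shape as the formula of \cite{Br1} for strongly
semistable syzygy bundles, but no stability has to be checked.

To prove it, let $v$ be the minorant of $w=w(1,\ldots,1)$ for which $v_C$
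is the constant $-b\ord_CZ_0/(s-1)$. Since $D_i\cdot C=0$, we have
$S_i\cdot C=-b_iZ_0\cdot C$, and so for $v$
\[
d_C(U)=(-Z_0\cdot C)\Bigl(\frac{b\dim U}{s-1}-\sum_{i\in\supp U}b_i\Bigr).
\]
Here $\supp U$ is the set of coordinates that do not vanish on $U$. For
$U\neq0$ it omits at most $s-1-\dim U$ indices. Hence
$d_C(U)\leq0=d_C(V)$, and $v$ is nef. The effective divisor
$G=\sum_C(\deg_{P(w)_C}V-\deg_{v_C}V)\,C$ satisfies $G\cdot C\geq0$ for
all $C$, because $d_C(V)\geq0$ for a nef system. So $G=0$ and $v=P(w)$.
Finally, $Q(v)=\delta b^2/(s-1)$ and $Q(D_i)=\delta b_i^2$. \qed
\end{example}

\section{The Hesse arrangement and an irrational multiplicity}
\label{sec4}

In this section we prove Theorem~\ref{t:irrational}. The irrationality
comes from the round nef cone of an abelian surface, a source of examples
introduced by Cutkosky \cite{Cut}. Irrational boundaries of cones of
divisors also underlie Brenner's construction \cite{Br2}. The link with
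powers of linear forms is provided by the duality of Emsalem and
Iarrobino \cite{EI} and by the known relation between the dual Hesse
configuration and an abelian surface; compare \cite{Hir}. We include the
short proofs of what we need.

Let $\zeta$ be a primitive cube root of unity. The twelve linear forms of
the Hesse arrangement fall into four triples,
\[
\{x,y,z\}\quad\text{and}\quad
\{x+\zeta^\alpha y+\zeta^\beta z:\alpha+\beta\equiv j\bmod 3\},
\quad j=0,1,2.
\]
Let $l_1,\ldots,l_6$ be the members of two triples, and let
$l_7,\ldots,l_{12}$ be the others. The coefficients of $l_i$ define a
point $p_i$ of the dual plane, and the three points of a triple are not
collinear. In dual coordinates, consider the nine lines
\[
(x_0^3-x_1^3)(x_1^3-x_2^3)(x_2^3-x_0^3)=0 .
\]
Each contains exactly one point from each triple. Each $p_i$ lies on
three of them, and they have no other intersections.

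Let $S$ be the blowup of the plane at the twelve points. Let $H$ be the
class of a line, let $E'$ be the sum of the first six exceptional curves,
and let $E''$ be the sum of the last six. The strict transforms
$L_1,\ldots,L_9$ of the nine lines are disjoint curves of
self-intersection $-3$, and
\[
L=L_1+\cdots+L_9\;\sim\;9H-3E'-3E''\;\sim\;-3K_S .
\]

\begin{lemma}\label{l:abelian}
Let $N$ be a $\Q$-divisor on $S$ with $N\cdot L_j=0$ for all $j$. If $N$
is effective, then $N^2\geq0$. If $N^2\geq0$ and $N\cdot H>0$, then $N$
is nef.
\end{lemma}

\begin{proof}
Let $\rho\colon\hat S\to S$ be the cyclic triple cover defined by
$L\sim-3K_S$. Its reduced ramification divisor $\hat L\sim-\rho^*K_S$
consists of nine disjoint $(-1)$-curves, and
$K_{\hat S}\sim\rho^*K_S+2\hat L\sim\hat L$. Contracting these curves
gives a smooth projective surface $S'$ with trivial canonical bundle and
Euler number $3\cdot15-2\cdot18-9=0$. So $S'$ is abelian. By hypothesis,
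$\rho^*N$ is the pullback of a $\Q$-divisor on $S'$. On an abelian
surface every effective divisor is nef, and a class of nonnegative square
is nef up to sign. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:irrational}]
Let $\ell(n)$ be the colength of the ideal generated by $l_i^{3n+1}$ for
$i\leq6$ and $l_i^{4n+1}$ for $i\geq7$. The length in \eqref{e:conca}
lies between $\ell(n-1)$ and $\ell(n)$. As $\ell$ is nondecreasing, it is
enough to compute the limit of $\ell(n)/n^3$ along multiples of $3$.

{\em Step 1: Duality.} Let $\C[x,y,z]$ act on $\C[x_0,x_1,x_2]$ by
differentiation. The degree $t$ part of the quotient by our ideal is dual
to the space of forms of degree $t$ killed by the generators. A form of
degree $t$ is killed by $l_i^{m+1}$ exactly when it has multiplicity at
least $t-m$ at $p_i$, as one sees by taking $l_i=x$. Writing
$u_+=\max(u,0)$, we obtain
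\[
\ell(n)=\sum_{t\geq0}h^0\bigl(S,nD(t/n)\bigr),\qquad
D(\tau)=\tau H-(\tau-3)_+E'-(\tau-4)_+E''.
\]

{\em Step 2: The range $\tau\geq14/3$.} Here $D(\tau)\cdot L_j=14-3\tau$.
Put
\[
N(\tau)=D(\tau)-(\tau-14/3)L,
\]
which is orthogonal to every $L_j$. For $\tau=t/n$, the number
$m=n(\tau-14/3)$ is an integer, and $(nD(\tau)-iL)\cdot L_j=3(i-m)$ is
negative for $0\leq i<m$. Hence $h^0(nD(\tau))=h^0(nN(\tau))$. We compute
\[
N(\tau)^2=(21-4\tau)^2-3,\qquad N(\tau)\cdot H=2(21-4\tau).
\]
Let $\tau_1=(21-\sqrt3)/4$, which is greater than $14/3$. By
Lemma~\ref{l:abelian}, $N(\tau)$ is nef for $14/3\leq\tau\leq\tau_1$. For
$\tau>\tau_1$, either $N(\tau)^2<0$ or $N(\tau)\cdot H<0$, and so
$h^0(nN(\tau))=0$.

{\em Step 3: The range $0\leq\tau\leq14/3$.} The path $D(\tau)$ is
piecewise linear, with vertices $0$, $3H$, $4H-E'$ and $N(14/3)$. The
third vertex is the sum of two classes of conics through three
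noncollinear points, and these linear systems are free of base points on
$S$. So all four vertices are nef, and $D(\tau)$ is nef throughout.

{\em Step 4: Summation.} Fix a smooth very ample curve $A$ on $S$ with
$A-K_S$ ample. For a nef integral divisor $N$, Kodaira vanishing gives
$h^0(N+A)=\chi(N+A)$, while
$0\leq h^0(N+A)-h^0(N)\leq(N+A)\cdot A+1$. Hence $h^0(N)=N^2/2+O(n)$,
uniformly for the nef divisors $nD(t/n)$ and $nN(t/n)$ found above. It
follows that $2\ell(n)/n^3$ converges to
\begin{multline*}
\int_0^{14/3}\bigl(\tau^2-6(\tau-3)_+^2-6(\tau-4)_+^2\bigr)\,d\tau
+\int_{14/3}^{\tau_1}\bigl((21-4\tau)^2-3\bigr)\,d\tau \\
=\frac{1946}{81}+\Bigl(\frac{\sqrt3}{2}-\frac{56}{81}\Bigr)
=\frac{70}{3}+\frac{\sqrt3}{2}.
\end{multline*}
Dividing by two gives the theorem.
\end{proof}

Conca's multiplicity is most often considered for the variables of a
presentation of $R$. It can be irrational in that setting too.

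\begin{corollary}\label{c:variables}
There is a three-dimensional complete intersection
$\C[[z_1,\ldots,z_{12}]]/J$, of embedding dimension $12$, with
$e(z_1,\ldots,z_{12})=20160+432\sqrt3$.
\end{corollary}

\begin{proof}
Adjoin to $\C[[x,y,z]]$ elements $z_i$ with $z_i^4=l_i$ for $i\leq6$ and
$z_i^3=l_i$ for $i\geq7$. The resulting ring is free of rank $12^6$ over
$\C[[x,y,z]]$. It is the quotient of $\C[[z_1,\ldots,z_{12}]]$ by nine
linear relations among these powers of the $z_i$. The element $z_i^{12n}$
is $l_i^{3n}$ or $l_i^{4n}$, respectively. Since the length in
\eqref{e:conca} is nondecreasing, the multiplicity exists and is
$12^6/12^3$ times the number in Theorem~\ref{t:irrational}.
\end{proof}

\begin{remark}
In these examples the length in \eqref{e:conca} is not eventually a
quasi-polynomial, since an integer-valued quasi-polynomial has rational
coefficients. In dimension two our method determines only the leading
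term. We do not know whether the length is always eventually a
quasi-polynomial there.
\end{remark}

\end{document}
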